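\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gh}{\widehat{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Automorphisms of period domains and half-spaces]{Automorphisms of period domains and of half-spaces in flag varieties over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the automorphism group of every period domain over a finite field. We also show that, over a field with at least seven elements, every automorphism of the complement of all rational Schubert divisors in a flag variety of a split simple group extends to the flag variety and is rational. For projective space, both statements are the theorem of R\'emy, Thuillier and Werner on Drinfeld's half-space. The extension theorem rests on a bound for log discrepancies, which we derive from a spectral estimate on the finite building.
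\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the automorphisms of two families of varieties over a finite field $k$ with $q$ elements. Both contain Drinfeld's half-space, the complement of the rational hyperplanes in a projective space. R\'emy, Thuillier and Werner \cite{RTW} proved that the automorphism group of this space, over any extension of $k$, is $\PGL_n(k)$. In \cite[Remark 2.3]{RTW} they propose to treat other period domains, and they point out that their method does not appear to apply to analogous affine open subsets of other flag varieties.

We solve the first problem for all reductive groups and all $q$. If $G$ is adjoint and absolutely simple, a period domain of $G$ is either the product of a Drinfeld half-space and a flag variety, or its automorphism group is $G(k)$ extended by diagram automorphisms (Theorem \ref{thm-period}). The general case is Theorem \ref{thm-general}.

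For the second problem, let $\F$ be any flag variety of a split simple group, and remove all its rational Schubert divisors. For $q\geqslant 7$, whatever the type and the rank, the automorphism group of the resulting affine variety is $\Aut_k(\F)$ (Theorem \ref{thm-half}). For the four fields with $q\leqslant 5$ we obtain this only in some cases, see Remark \ref{rem-small}.

Period domains over finite fields were introduced by Rapoport \cite{Rap}, and we refer to \cite{DOR} for their theory. Orlik \cite{Orl2} found those whose boundary has codimension one, in his work on their fundamental groups. The theorem of \cite{RTW} has been extended in other directions. Langer \cite{Lan} treated separable dominant endomorphisms of Drinfeld's half-space. Kurul and Werner \cite{KW} and Shaw and Werner \cite{SW} studied other hyperplane arrangements. Muller \cite{Mul} recently computed the automorphism groups of Coxeter Deligne--Lusztig varieties, under a mild condition on $q$. By \cite{OR}, Drinfeld's half-space is essentially the only period domain which is a Deligne--Lusztig variety.

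The arguments of \cite{RTW,Lan,Mul} pass through a normal crossing compactification. We use none. For half-spaces we follow the Noether--Fano method, as developed by Iskovskikh and Manin \cite{IM}. The boundary supports an invariant anticanonical $\mathbf Q$-divisor. We show that the boundary components are the only divisors of log discrepancy less than one, and deduce that every automorphism permutes them. The estimate uses angles between spaces of functions on a building, an idea of Dymara and Januszkiewicz \cite{DJ}, in the form given by Kassabov \cite{Kas}. For period domains the boundary usually has codimension at least two, so extension is easy and the work lies in proving rationality. This is done in sections 3 and 4.

\section{Automorphisms of period domains and half-spaces}

Let $p$ be the characteristic of $k$ and let $K$ be an algebraically closed extension of $k$. Varieties and their automorphisms are taken over $K$, and \emph{rational} subgroups or points are those defined over $k$. Other ground fields are discussed at the end of section 4.

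Let $G$ be an adjoint semisimple $k$-group with Frobenius endomorphism $\Phi$. Fix a rational Borel subgroup $B=TU$, with $T$ rational. We write $W$ for the Weyl group of $G_K$, $w_0$ for its longest element, and $\alpha_i$, $\omega_i$, $s_i$ ($i\in S$) for the simple roots, fundamental weights and simple reflections. For an orbit $a$ of $\Phi$ on $S$ we put $\omega_a=\sum_{i\in a}\omega_i$. The closures of the cells $C_w=BwP/P$ in a flag variety $\F=G_K/P$ are called \emph{standard Schubert varieties}.

\begin{defn}
(i) Let $\mu\in X_*(T_K)\otimes\mathbf Q$ be dominant, let $P\supset B$ be the associated parabolic subgroup, and let $\F=G_K/P$. We call $w\mu$ the \emph{weight} of $C_w$ and of its closure. Let $Y_0$ be the union of the cells $C_w$ such that $\langle\omega_a,w\mu\rangle>0$ for some $a$. The \emph{period domain} of $(G,\mu)$ is
$$X=\F-Y,\qquad Y=G(k)\,Y_0.$$

(ii) Let $G$ be split and let $Y_0$ be the complement of the open cell in a flag variety $\F$ of $G$. The \emph{half-space} of $\F$ is
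$$\Omega(\F)=\F-Y,\qquad Y=G(k)\,Y_0.$$
\end{defn}

In both cases $Y_0$ is closed and misses the open cell. Part (i) is the usual description of the semistable locus \cite{Orl1,DOR}. The period domains of a reductive group are those of its adjoint group. If $\F$ is a Grassmannian, then $\Omega(\F)$ consists of the subspaces which are complementary to every rational subspace of complementary dimension. We write $\Omega^n_{k'}\subset\PP^{n-1}$ for Drinfeld's half-space over a finite extension $k'$ of $k$.

Suppose that $G=\Res_{k'/k}\PGL_n$. Write $\mu=(\mu_j)$, where $j$ runs over the $k$-embeddings of $k'$ in $K$ and $\mu_j=(x_{j,1}\geqslant\dots\geqslant x_{j,n})$ has sum zero. We say that $(G,\mu)$ is of \emph{Drinfeld type} if, possibly after replacing $\mu$ by $-w_0\mu$, there is an index $j$ with
\begin{equation}\label{eq-drinfeld}
x_{j,2}+\sum_{l\neq j}x_{l,1}<0.
\end{equation}
For $k'=k$ this means $x_2<0$ or $x_{n-1}>0$.

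We regard $\F$ as a conjugacy class of parabolic subgroups, and denote by $\Aut_k(G,X)$ the group of $k$-automorphisms of $G$ which preserve $\F$ and $X$. Here are the two main results.

\begin{thm}\label{thm-period}
Let $G$ be absolutely simple, let $\mu\neq0$, and let $X$ be the period domain of $(G,\mu)$.
\begin{itemize}
\item[(i)] If $(G,\mu)$ is of Drinfeld type, then $X\simeq\Omega^n_k\times\F'$ for a flag variety $\F'$, possibly a point, and
$$\Aut(X)=\Mor\bigl(\Omega^n_k,\Aut(\F')\bigr)\rtimes\PGL_n(k).$$
\item[(ii)] In all other cases,
$$\Aut(X)=\Aut_k(G,X)=G(k)\rtimes D,$$
where $D$ is the group of diagram automorphisms which commute with $\Phi$ and preserve $P$ and $Y_0$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm-half}
Let $\F$ be a flag variety of a split simple $k$-group, and assume $q\geqslant7$. Then restriction is an isomorphism
$$\Aut_k(\F)\longrightarrow\Aut\bigl(\Omega(\F)\bigr).$$
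\end{thm}

Each proof has two steps: we extend automorphisms to $\F$, and then we compute the stabilizer $\Aut(\F,Y)$ of $Y$. The rest of this section carries out the first step for period domains.

\begin{lemma}\label{lem-components}
A standard Schubert variety lies in $Y$ if and only if it lies in $Y_0$. The irreducible components of $Y$ are the $G(k)$-translates of those of $Y_0$.
\end{lemma}

\begin{proof}
Let $Z$, $Z'$ be standard Schubert varieties. The set of $g\in G(K)$ with $Z\subset gZ'$ is closed and stable under $B\times B$. If it is not empty, it therefore contains $1$. Both assertions follow.
\end{proof}

The codimension criterion in the next lemma is due to Orlik \cite{Orl2}. We include the short proof.

\begin{lemma}\label{lem-codim}
Let $G$ be $k$-simple. If $(G,\mu)$ is of Drinfeld type, then $X$ is the product of $\Omega^n_{k'}$ and a flag variety. Otherwise $Y$ has codimension at least $2$.
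\end{lemma}

\begin{proof}
Put $\lambda=-w_0\mu$, which is dominant. A cell of codimension one has weight $-s_i\lambda$ for some $i$. It lies in $Y_0$ if and only if $\langle\alpha_i-\omega_a,\lambda\rangle>0$, where $a$ is the orbit of $i$. Since $\omega_a$ is a non-negative combination of simple roots, the coefficient of $\alpha_i$ in $\omega_a$ must then be less than $1$. By the tables of \cite{Bou}, the coefficient of $\alpha_i$ in $\omega_i$ is less than $1$ only for an end node of a diagram $A_{n-1}$, where it is $(n-1)/n$. If $a$ contained another end of the same diagram, this would add $1/n$. Hence $G=\Res_{k'/k}\PGL_n$. Up to duality $i$ is the last node of the $j$-th diagram, and the inequality becomes \eqref{eq-drinfeld}.

Conversely, assume \eqref{eq-drinfeld}. Then $x_{j,1}>x_{j,2}$, so the $j$-th flag begins with a line $L$. The divisor on which $L$ lies in the standard hyperplane is contained in $Y_0$. For a cell outside this divisor, the first $n-1$ entries of the $j$-th component of the weight are at most $x_{j,2}$. By \eqref{eq-drinfeld}, such a cell is not in $Y_0$. So $X$ is the inverse image of $\Omega^n_{k'}$ under the projection $\F\to\PP^{n-1}$, which is a trivial bundle over the open cell.
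\end{proof}

\begin{prop}\label{prop-extension}
Let $\F$ be a flag variety.
\begin{itemize}
\item[(i)] A birational self-map of $\F$ which is an isomorphism in codimension one is an automorphism.
\item[(ii)] Let $Y\subset\F$ be closed of codimension at least $2$, and let $\Omega$ be a smooth connected affine variety. Then
$$\Aut\bigl(\Omega\times(\F-Y)\bigr)=\Mor\bigl(\Omega,\Aut(\F,Y)\bigr)\rtimes\Aut(\Omega).$$
\end{itemize}
\end{prop}

\begin{proof}
(i) The map acts on the graded ring $\bigoplus_m H^0(\F,-mK_\F)$, whose Proj is $\F$.

(ii) The ring of regular functions on $\Omega\times(\F-Y)$ is $\mathcal O(\Omega)$. We thus get a split surjection onto $\Aut(\Omega)$. An element of its kernel acts on the relative anticanonical ring, so it extends to an $\Omega$-automorphism of $\Omega\times\F$. This is a morphism $\Omega\to\Aut(\F)$, and its values preserve $Y$.
\end{proof}

\section{Step 1 -- Valuations and the building}

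In this section $G$ is split and simple, with Coxeter number $h$. We prove the extension statement for half-spaces.

\begin{prop}\label{prop-step1}
If $q\geqslant7$, every automorphism of $\Omega(\F)$ extends to an automorphism of $\F$.
\end{prop}

We use the building of $G(k)$. Its chambers are the rational Borel subgroups, and its vertices are the rational maximal parabolic subgroups. An \emph{$i$-panel} is a set of $q+1$ chambers which share all their vertices except the one of type $i$. By the vertices of an $i$-panel we mean these $q+1$ vertices of type $i$.

Let $I\subset S$ be the set of types of the vertices $x$ which stabilize a prime divisor $D_x$ of $\F$. The $D_x$ are the components of $Y$. The class $\mathcal L_i$ of $D_x$ depends only on the type $i$ of $x$, and these classes form a basis of $\mathrm{Pic}(\F)$. The divisor $D_x$ is cut out by a section $p_x$ of $\mathcal L_i$, which is a highest weight vector of weight $\omega_i$ for every Borel subgroup in $x$. The $q+1$ divisors attached to the vertices of an $i$-panel are the rational members of a pencil.

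We have $-K_\F=\sum_{i\in I}r_i\mathcal L_i$ with $r_i=2-\langle2\rho_{S-I},\alpha_i^\vee\rangle$, where $2\rho_{S-I}$ is the sum of the positive roots supported on $S-I$. Let $m_i$ be the number of vertices of type $i$. The $\mathbf Q$-divisor
$$\Delta=\sum_{i\in I}\frac{r_i}{m_i}\sum_{x\text{ of type }i}D_x$$
is anticanonical.

Let $E$ be a prime divisor on a normal variety $\F_1$ with a birational morphism to $\F$. We identify $E$ with its valuation $\ord_E$, and put $A(E)=1+\ord_E(K_{\F_1/\F})$. Since $\F$ is smooth, $A(E)\geqslant2$ whenever $E$ is exceptional over $\F$.

\begin{prop}\label{prop-lct}
If $q\geqslant7$, then $A(E)\geqslant2\ord_E(\Delta)$ for every $E$.
\end{prop}

We fix $E$ and prove three lemmas, which hold for all $q$.

\begin{lemma}\label{lem-jacobian}
Let $t_1,\dots,t_N$ be elements of the function field of $\F$, and let $\xi_1,\dots,\xi_N$ be regular vector fields on $\F$. If $\det(\xi_lt_m)$ is a non-zero constant, then $\sum_m\ord_E(t_m)\leqslant A(E)$.
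\end{lemma}

\begin{proof}
Work over the local ring of $E$, with uniformizer $\pi$. The pull-back $M$ of the cotangent sheaf of $\F$ is a sublattice of colength $A(E)$ in the lattice of $1$-forms with logarithmic poles along $E$. The latter contains each $dt_m/t_m$. By the theory of elementary divisors,
$$\pi^{A(E)}\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_N}{t_N}\in{\textstyle\bigwedge^N}M.$$
Contraction with $\xi_1\wedge\dots\wedge\xi_N$ shows that $\pi^{A(E)}/(t_1\cdots t_N)$ is regular.
\end{proof}

Put $f(x)=\ord_E(D_x)$, and let $\bar f_i$ be the mean of $f$ on the vertices of type $i\in I$. Thus $\ord_E(\Delta)=\sum r_i\bar f_i$. A pencil is spanned by any two of its members, so on the vertices of an $i$-panel $f$ takes its minimum at least $q$ times. Call the difference between the maximum and the minimum the \emph{jump} of the panel. Let $\eta_i$ be the mean jump of the $i$-panels.

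\begin{lemma}\label{lem-gallery}
We have $\displaystyle A(E)\geqslant\frac h2\cdot\frac{q-1}{q+1}\sum_{i\in I}\eta_i$.
\end{lemma}

\begin{proof}
Choose a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$. Put $w_{(m)}=s_{i_1}\cdots s_{i_m}$, $B_m=w_{(m)}Bw_{(m)}^{-1}$ and $\beta_m=w_{(m-1)}\alpha_{i_m}$. We only consider the indices $m$ with $i_m\in I$. Let $x_m$ and $y_m$ be the vertices of type $i_m$ of $B_{m-1}$ and $B_m$. Set $t_m=p_{y_m}/p_{x_m}$, with both sections defined over $k$, and let $\xi_m$ be the vector field generated by the root group $U_{\beta_m}$.

For $l>m$ the group $U_{\beta_l}$ lies in $B_{m-1}\cap B_m$, so it fixes $t_m$. The group $U_{\beta_m}$ acts on $t_m$ by translations, as in the standard representation of $\mathrm{SL}_2$. Hence the matrix $(\xi_lt_m)$ is triangular with non-zero constants on the diagonal. Lemma \ref{lem-jacobian} therefore applies to the functions $gt_m-c_m$, for all $g\in G(k)$ and $c_m\in k$. We obtain
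$$A(E)\geqslant\sum_m\ \max_{c\in k}\ \ord_E(gt_m-c).$$

The $m$-th term is the maximum of $f(y)-f(gx_m)$, where $y$ runs over the vertices other than $gx_m$ of the $i_m$-panel of $gB_{m-1}$. If the jump $\eta$ of this panel is positive, the term is $-\eta$ when $gx_m$ is the vertex where $f$ is largest, and $\eta$ in the other $q$ cases. If $\eta=0$, the term is zero. As $G(k)$ is transitive on chambers, averaging over $g$ gives
$$A(E)\geqslant\frac{q-1}{q+1}\sum_{i\in I}N_i\eta_i,$$
where $N_i$ is the number of occurrences of $s_i$ in the reduced expression.

Split $S$ into two sets of pairwise commuting reflections, with products $c_+$ and $c_-$. The alternating products $c_+c_-c_+\cdots$ and $c_-c_+c_-\cdots$ with $h$ factors are reduced expressions of $w_0$ \cite[Ch.~V, \S6, Ex.~2]{Bou}. Together they contain each $s_i$ exactly $h$ times. It remains to average the two inequalities.
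\end{proof}

Let $(m_{ij})$ be the Coxeter matrix of $W$. We put
$$\delta_i=\sum_{j\neq i}4\cos^2\frac{\pi}{m_{ij}}\in\{0,1,2,3\},\qquad
\gamma_i=\frac{(q-1)^2}{(q-1)^2+\delta_iq},$$
$$\kappa_i=\frac{q-1}{q}\bigl((q+1)\gamma_i-1\bigr).$$

\begin{lemma}\label{lem-spectral}
For $i\in I$ we have $\frac{q-1}{q+1}\,\eta_i\geqslant\kappa_i\bar f_i$.
\end{lemma}

\begin{proof}
We use the following result \cite[Theorem 1.2]{Kas}. Let $V_j$ be finitely many closed subspaces of a Hilbert space. Let $\varepsilon_{jl}$ be the supremum of $|\langle u,v\rangle|$ over unit vectors $u\in V_j$, $v\in V_l$ orthogonal to $V_j\cap V_l$. Suppose that the matrix $M$ with diagonal entries $1$ and other entries $-\varepsilon_{jl}$ is positive definite. Then every vector $\psi$ satisfies
$$\mathrm{dist}\bigl(\psi,\textstyle\bigcap_jV_j\bigr)^2\leqslant d^{\,t}M^{-1}d,\qquad d=\bigl(\mathrm{dist}(\psi,V_j)\bigr)_j.$$

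We take the space of functions on chambers, with the uniform probability measure. For $j\in S$, let $V_j$ consist of the functions which are constant on $j$-panels. Then $\bigcap V_j$ is the space of constants. Each residue of type $\{j,l\}$ is a generalized $m_{jl}$-gon of order $(q,q)$. Its incidence graph has degree $q+1$ and second eigenvalue $2\sqrt q\cos(\pi/m_{jl})$ \cite{FH}. Hence $M=1-\varepsilon C$, where $\varepsilon=\sqrt q/(q+1)$ and $C$ has zero diagonal and other entries $2\cos(\pi/m_{jl})$.

The norm of $C$ is less than $2$ because $W$ is finite, so $M$ is positive definite. The odd powers of $C$ have zero diagonal because the Dynkin diagram is a tree. Moreover $(C^{2s})_{ii}\leqslant4^{s-1}\delta_i$ for $s\geqslant1$. Therefore
$$(M^{-1})_{ii}\leqslant1+\frac{\delta_i\varepsilon^2}{1-4\varepsilon^2}=\frac1{\gamma_i}.$$

Fix an integer $e\geqslant1$. Let $\Sigma$ be the set of vertices of type $i$ with $f\geqslant e$, and let $\rho$ be its density. We have $\rho<1$, since the rational translates of the open cell cover $\F$. Every $i$-panel has $0$, $1$ or $q+1$ vertices in $\Sigma$. Let $b$ be the proportion of $i$-panels with exactly one. The indicator function of the chambers whose vertex of type $i$ is in $\Sigma$ lies in $V_j$ for $j\neq i$. Its squared distance to $V_i$ is $bq/(q+1)^2$. So
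\begin{equation}\label{eq-poincare}
\gamma_i\,\rho(1-\rho)\leqslant\frac{bq}{(q+1)^2}.
\end{equation}
Counting the chambers of these panels gives $1-\rho\geqslant bq/(q+1)$. With \eqref{eq-poincare} and $\rho<1$, this yields $(q+1)\gamma_i\rho\leqslant1$. Using \eqref{eq-poincare} again,
$$\frac{q-1}{q+1}\,b\geqslant\frac{q-1}{q}\,(q+1)\gamma_i(1-\rho)\,\rho\geqslant\kappa_i\rho.$$
Summed over $e\geqslant1$, the numbers $b$ give $\eta_i$ and the numbers $\rho$ give $\bar f_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lct}]
By the last two lemmas, $A(E)\geqslant\frac h2\sum\kappa_i\bar f_i$. It is thus enough to check that
\begin{equation}\label{eq-criterion}
h\kappa_i\geqslant4r_i\qquad(i\in I).
\end{equation}
The number $r_i$ is largest when $I=\{i\}$. It is then the Fano index, given in the numbering of \cite{Bou} by the following table.
$$\begin{array}{c|c|l}
 & h & r_i\\ \hline
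A_n & n+1 & n+1\\
B_n & 2n & 2n-i\ \ (i<n),\quad 2n\ \ (i=n)\\
C_n & 2n & 2n+1-i\\
D_n & 2n-2 & 2n-1-i\ \ (i\leqslant n-2),\quad 2n-2\ \ (i\geqslant n-1)\\
E_6 & 12 & 12,\ 11,\ 9,\ 7,\ 9,\ 12\\
E_7 & 18 & 17,\ 14,\ 11,\ 8,\ 10,\ 13,\ 18\\
E_8 & 30 & 23,\ 17,\ 13,\ 9,\ 11,\ 14,\ 19,\ 29\\
F_4 & 12 & 8,\ 5,\ 7,\ 11\\
G_2 & 6 & 5,\ 3
\end{array}$$
In all cases $r_i\leqslant h$. The nodes with $\delta_i=3$ are the branch nodes, the node $n-1$ of $B_n$ and $C_n$ for $n\geqslant3$, the middle nodes of $F_4$, and the nodes of $G_2$. For these, $r_i\leqslant5h/6$.

For $q\geqslant7$, the number $\kappa_i$ increases with $q$ and decreases with $\delta_i$. Evaluating at $q=7$, we get $\kappa_i\geqslant102/25>4$ if $\delta_i\leqslant2$, and $\kappa_i\geqslant66/19>10/3$ if $\delta_i=3$. This proves \eqref{eq-criterion}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-step1}]
Choose $N\geqslant1$ and a meromorphic $N$-canonical form $\theta$ with divisor $-N\Delta$. For a divisorial valuation $E$, put
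$$a(E)=A(E)-\ord_E(\Delta)=1+\tfrac1N\ord_E(\theta).$$
Here $\ord_E(\theta)$ is the order of the form on any model containing $E$. We have $a(D_x)<1$. By Proposition \ref{prop-lct}, every exceptional $E$ satisfies $a(E)\geqslant A(E)/2\geqslant1$.

Let $\varphi$ be an automorphism of $\Omega(\F)$. Then $\varphi^*\theta=u\theta$ for a unit $u$ on $\Omega(\F)$, so
$$a(\varphi_*D_x)=a(D_x)+\tfrac1N\ord_{D_x}(u).$$
The classes $\mathcal L_i$ are linearly independent, so the orders of $u$ along the divisors of a given type add up to zero. Hence
$$\sum_xa(\varphi_*D_x)=\sum_xa(D_x).$$
The valuations $\varphi_*D_x$ are distinct and have no center on $\Omega(\F)$. Each of them is thus a boundary divisor or exceptional. Cancel the valuations which occur on both sides. The two sides keep the same number of terms, those on the left are at least $1$, and those on the right are less than $1$. So no term remains. Therefore $\varphi$ permutes the $D_x$, and Proposition \ref{prop-extension}(i) applies.
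\end{proof}

\begin{remark}\label{rem-small}
The hypothesis $q\geqslant7$ is used only through \eqref{eq-criterion}. Theorem \ref{thm-half} thus holds in further cases, for example for full flag varieties with $q\geqslant4$ and $h\geqslant10$. We do not know whether it holds for all $q$. Proposition \ref{prop-lct} does not: for $q=2$, the blow-up of a rational point of $\PP^2$ has $a(E)=5/7$.
\end{remark}

\section{Step 2 -- Rationality}

In this section $G$ is absolutely simple unless otherwise stated, and $q$ is arbitrary. We need the following facts.

\begin{itemize}
\item[(a)] A simple module with fundamental highest weight remains simple for the group of rational points of the simply connected cover of $G$ \cite{St1}.
\item[(b)] An element of $U$ with non-zero coordinate on every simple root lies in a unique Borel subgroup \cite{St2}.
\item[(c)] The normalizer in $G(K)$ of a non-trivial subgroup of $U(k)$ lies in a proper rational parabolic subgroup \cite[Proposition 3.1]{BT}.
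\item[(d)] Let $\F$ be a flag variety of $G_K$ of positive dimension. The group $\Gh=\Aut(\F)^0$ is simple and adjoint, and $\Aut(\F)$ is the group of automorphisms of $\Gh$ preserving the class $\F$. We have $\Gh=G_K$ except in three \emph{exceptional} cases:
\begin{itemize}
\item[(C)] $G=\mathrm{PGSp}_{2n}$ with $n\geqslant2$, $\F=\PP^{2n-1}$, $\Gh=\PGL_{2n}$;
\item[(B)] $G=\mathrm{SO}_{2n+1}$ with $n\geqslant3$, $\F$ is the variety of totally singular subspaces of dimension $n$, $\Gh$ is of type $D_{n+1}$;
\item[(G)] $G=G_2$, $\F$ is the quadric of dimension $5$, $\Gh=\mathrm{SO}_7$.
\end{itemize}
An automorphism of a product of such varieties is a product of isomorphisms between the factors. All this is due to Demazure \cite{Dem}.
\end{itemize}

Let $U_m$ be the subgroup of $U_K$ generated by the roots of height at least $m$. By Lang's theorem, the image of $U(k)$ spans the $K$-vector space $U_1/U_2$, and $U(k)$ contains an element as in (b).

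\begin{lemma}\label{lem-faithful}
\begin{itemize}
\item[(i)] If $Q\supset B$ is a proper parabolic subgroup of $G_K$, the intersection of its $G(k)$-conjugates is trivial. If $Q$ is maximal, $G(k)$ permutes these conjugates primitively.
\item[(ii)] For any adjoint semisimple $G$, an automorphism of $G_K$ which is the identity on $G(k)$ is trivial.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $Q$ is maximal, of type $i$. Let $a$ be the orbit of $i$. Then $Q\cap G(k)$ is the maximal parabolic subgroup of type $a$ in the Tits system of $G(k)$. This gives primitivity.

The conjugates of $Q$ correspond to lines in the simple module of highest weight $\omega_i$, and these lines span it by (a). They are linearly dependent. Indeed, the subgroup of relative rank one attached to $a$ produces at least three of them in a plane, or at least nine in a space of dimension three. By primitivity, they cannot be divided into two non-empty families spanning complementary subspaces. A linear map which fixes each line is therefore scalar. The claim follows, since $G(K)$ acts faithfully on the projective space.

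(ii) By (b), the automorphism preserves every rational Borel subgroup. It acts linearly on $U_1/U_2$ and fixes a spanning set, so it fixes every simple root. Hence it is conjugation by an element lying in all rational Borel subgroups. Now apply (i) to each simple factor over its field of definition.
\end{proof}

\begin{prop}\label{prop-stabilizer}
Let $Q\supset B$ be a maximal parabolic subgroup of $G_K$. The stabilizer $H$ in $G(K)$ of the set of $G(k)$-conjugates of $Q$ is $G(k)$.
\end{prop}

\begin{proof}
The group $H$ is finite by Lemma \ref{lem-faithful}. Suppose that $H$ preserves the $G(k)$-conjugacy class of a proper rational parabolic subgroup. For $g\in H$, the element $g^{-1}\Phi(g)$ then fixes every member of this class, so $g$ is rational by Lemma \ref{lem-faithful}. This settles the case where $Q$ is rational. Otherwise $G$ is not split, hence simply laced. Let $\tilde\alpha$ be the highest root.

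We claim that $H\cap U(K)=U(k)$. If not, this finite $p$-group contains an element $u\notin U(k)$ which normalizes $U(k)$. Then $z=u^{-1}\Phi(u)\neq1$ centralizes $U(k)$. Say $z\in U_m-U_{m+1}$. The commutator map
$$U_1/U_2\times U_m/U_{m+1}\longrightarrow U_{m+1}/U_{m+2}$$
is the Lie bracket. So the class of $z$ is killed by every simple root vector. As the non-zero structure constants are $\pm1$, this forces $z\in U_{\tilde\alpha}$. By Lang's theorem, $z=y^{-1}\Phi(y)$ for some $y\in U_{\tilde\alpha}$. Then $uy^{-1}$ is rational, so $y\in H$.

The point $yw_0Q$ of $G_K/Q$ thus lies in the $G(k)$-orbit of $Q$, and in the open cell. By the Bruhat decomposition of $G(k)$, there is an element $u'$ of $U'=U_K\cap w_0Qw_0^{-1}$ such that $yu'$ is rational. This means $z=u'\Phi(u')^{-1}$. The group $U'$ is the intersection of $U_K$ with a proper standard Levi subgroup. The projection $U_K\to U'$ kills $U_{\tilde\alpha}$ and maps $\Phi(U')$ into itself. Applying it, we find $u'\in\Phi(U')$. Hence $z\in\Phi(U')\cap U_{\tilde\alpha}=1$, a contradiction.

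By the claim, $H\cap R_u(Q)$ is a subgroup of $U(k)$. It contains $U_{\tilde\alpha}(k)$ and is normalized by $H\cap Q$. By (c), $H\cap Q$ lies in a proper rational parabolic subgroup $P'$. Since $H=G(k)(H\cap Q)$, the group $H$ preserves the $G(k)$-conjugacy class of $P'$. We conclude by the first paragraph.
\end{proof}

We turn to the exceptional cases. There $G$ and $\Gh$ are split over $k$, and $B$ lies in a rational Borel subgroup $\widehat B$ of $\Gh$ with the same orbits on $\F$. In the other cases we put $\widehat B=B$. A \emph{standard vertex} is a maximal parabolic subgroup of $\Gh$ containing $\widehat B$. The \emph{vertices of} a standard Schubert variety $Z$ are those which contain the stabilizer of $Z$. There is at least one if $Z\neq\F$.

In each exceptional case we list the standard vertices. We call a vertex \emph{transitive} if $G_K$ is transitive on its $\Gh$-conjugacy class. We also single out a standard Schubert variety $Z^0$.

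\begin{itemize}
\item[(C)] The vertices are the members $V_1,\dots,V_{2n-1}$ of a symplectic flag. The transitive ones are $V_1$ and $V_{2n-1}$. Let $Z^0$ be the line $\PP(V_2)$.
\item[(B)] The group $G(K)$ is the stabilizer of a non-singular line $\ell$ in a quadratic space of dimension $2n+2$. Let $V_1\subset\dots\subset V_n$ be the standard singular flag in $\ell^\perp$. The vertices are $V_1,\dots,V_{n-1}$ and the two maximal singular subspaces containing $V_n$. The last two are the transitive ones. Let $Z^0=\{L\in\F:L\supset V_1\}$.
\item[(G)] The vertices are a point of the quadric, a line of the split Cayley hexagon through it, and the plane swept out by all hexagon lines through it \cite[\S2.4]{VM}. Only the point is transitive. Let $Z^0$ be the line.
\end{itemize}

\begin{lemma}\label{lem-exceptional}
Assume that $(G,\F)$ is exceptional.
\begin{itemize}
\item[(i)] Let $x$ be a standard vertex. The stabilizer of the orbit $G(k)x$ in $\Gh(K)$ is $\Gh(k)$ if $x$ is transitive, and $G(k)$ otherwise. It acts faithfully on this orbit, and $G(k)$ acts primitively.
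\item[(ii)] A standard Schubert variety which contains $Z^0$ and has only transitive vertices has codimension at most $1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $x$ is transitive, then $G(k)x=\Gh(k)x$ by Lang's theorem, and Proposition \ref{prop-stabilizer} applies to $\Gh$. Suppose that $x$ is not transitive and that $g$ preserves $G(k)x$.

In case (C), up to duality, $g$ permutes the rational isotropic subspaces of some dimension $d\geqslant2$. Taking intersections, it permutes the rational points, so it is rational. It preserves orthogonality of points, so it is a similitude.

In case (B), the subspaces in $G(k)x$ span $\ell^\perp$. So $g\in G(K)$, and Proposition \ref{prop-stabilizer} applies.

In case (G), the rational hexagon lines are exactly the lines which are intersections of two rational hexagon planes. So in either case $g$ permutes the rational hexagon lines, and hence the rational points. The collineation group of the finite hexagon is $G(k)\rtimes\Aut(k)$ \cite[\S5]{Tits}, and its projective elements form $G(k)$.

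The stabilizer of $x$ in $G$ is always a maximal parabolic subgroup. The last assertion thus follows from Lemma \ref{lem-faithful}.

(ii) In cases (C) and (G), the proper standard Schubert varieties with only transitive vertices are the point and the divisor. In case (B), such a variety is stable under the stabilizer of $V_n$, so it is defined by a condition $\dim(L\cap V_n)\geqslant e$. A general $L\in Z^0$ has $L\cap V_n=V_1$. Hence $e\leqslant1$.
\end{proof}

\begin{lemma}\label{lem-descent}
Let $G$, $G'$ be adjoint absolutely simple groups over finite subfields $k$, $k'$ of $K$, with flag varieties $\F$, $\F'$ of positive dimension. Let $\sigma:\F\to\F'$ be an isomorphism which conjugates $G(k)$ onto $G'(k')$. Then $k=k'$, and $\sigma$ is induced by a $k$-isomorphism $G\to G'$.
\end{lemma}

\begin{proof}
We first show that the subgroup $G(k)$ of $\Gh(K)$ determines $G(K)$. This is an issue only if $\Gh$ has type $A_{2n-1}$ ($n\geqslant2$), $D_{n+1}$ ($n\geqslant3$) or $B_3$. Consider, respectively, the exterior squares of the standard module and of its dual, the three minuscule modules, or the spin module. Each family is stable under $\Aut(\Gh)$. If $G_K=\Gh$, these modules contain no $G(k)$-stable line, by (a). In the exceptional cases, the only stable lines are those of the symplectic form and its dual, the line $\ell$, or the line of the unit octonion. In every case, $G(K)$ is the common stabilizer of the $G(k)$-stable lines.

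So $\sigma$ induces an isomorphism $G_K\to G'_K$. A Sylow $p$-subgroup of $G(k)$ has order $|k|^{\dim U}$, whence $k=k'$. The isomorphism and its conjugate under Frobenius agree on $G(k)$. They are equal by Lemma \ref{lem-faithful}(ii).
\end{proof}

We can now prove the two theorems of section 1. Put $H=\Aut(\F,Y)$ and $H_1=H\cap\Gh(K)$. The connected group $\Gh$ acts trivially on the Chow group of $\F$, where distinct standard Schubert varieties have distinct classes. By Lemma \ref{lem-components}, $H_1$ therefore preserves the orbit $G(k)Z$ of each component $Z$ of $Y_0$. It follows that
\begin{equation}\label{eq-orbit}
H_1\text{ preserves }G(k)x\text{ for every vertex }x\text{ of a component of }Y_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-half}]
We may assume $\dim\F>0$. By Proposition \ref{prop-step1}, $\Aut(\Omega(\F))=H$. In the exceptional cases the vertex of the Schubert divisor is transitive, so we may replace $G$ by $\Gh$ without changing $Y$. Then $H_1=G(k)$ by \eqref{eq-orbit} and Proposition \ref{prop-stabilizer}. The other components of $\Aut(\F)$ are represented by diagram automorphisms, which are rational and preserve $Y$. Hence $H=\Aut_k(\F)$.
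\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-period}]
Part (i) follows from Lemma \ref{lem-codim}, Proposition \ref{prop-extension}(ii) and the equality $\Aut(\Omega^n_k)=\PGL_n(k)$ of \cite[Theorem 1.1]{RTW}.

In case (ii), $Y$ is non-empty because $\mu\neq0$, and it has codimension at least $2$. So $\Aut(X)=H$. If $(G,\F)$ is not exceptional, then $H_1=G(k)$ by \eqref{eq-orbit} and Proposition \ref{prop-stabilizer}. If it is exceptional, then $\mu$ and the weight $\nu$ of $Z^0$ are as follows, for some $c>0$:
\begin{equation}\label{eq-weights}
\begin{array}{lll}
\text{(C)}&\mu=(c,0,\dots,0),&\nu=(0,c,0,\dots,0);\\
\text{(B)}&\mu=(c,\dots,c),&\nu=(c,-c,\dots,-c);\\
\text{(G)}&\mu=c(2\alpha_1+\alpha_2),&\nu=c(\alpha_1+\alpha_2).
\end{array}
\end{equation}
In case (G) we identify weights and coweights by an invariant form. In each case $\langle\omega_1,\nu\rangle>0$, so $Z^0\subset Y_0$. By Lemma \ref{lem-exceptional}(ii), a component of $Y_0$ containing $Z^0$ has a vertex which is not transitive. So again $H_1=G(k)$, by Lemma \ref{lem-exceptional}(i).

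Since $H$ normalizes $H_1$, Lemma \ref{lem-descent} gives $H=\Aut_k(G,X)$. Finally, by Lemma \ref{lem-components}, a rational diagram automorphism which preserves $P$ preserves $Y$ if and only if it preserves $Y_0$.
\end{proof}

\section{Arbitrary groups and ground fields}

Now let $G$ be any adjoint semisimple $k$-group, and let $X$ be the period domain of $(G,\mu)$. It is the product of the period domains of the $k$-simple factors of $G$. Write $G_K=\prod G_j$ and $\F=\prod\F_j$, with $G_j$ simple. If $k_j$ is the field of definition of $G_j$, the $k$-simple factor containing $G_j$ is $\Res_{k_j/k}G_j$.

Set aside the factors of Drinfeld type. For the product of the other factors, each component of $Y$ is a product $\prod Z_j$ of Schubert varieties. Its \emph{support} is the set of $j$ with $Z_j\neq\F_j$. On the union of the supports, consider the equivalence relation generated by lying in a common support. We call its classes \emph{blocks}. By Lemma \ref{lem-components}, they can be read off from $\mu$ and the root datum with its Frobenius action.

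Each block $J$ belongs to a single $k$-simple factor $G_J$ of $G$. The components with support in $J$ come from a closed subset $Y_J$ of $\F_J=\prod_{j\in J}\F_j$. Put
$$G^\flat=\prod_JG_J,\qquad\F^\flat=\prod_J\F_J,\qquad X^\flat=\prod_J(\F_J-Y_J),$$
with one factor for each block. Then $\F^\flat$ is a flag variety of $G^\flat_K$. By Lemma \ref{lem-codim},
$$X\simeq\Omega\times\F'\times X^\flat.$$
Here $\Omega$ is a product of Drinfeld half-spaces, one for each factor of Drinfeld type. The flag variety $\F'$ collects the flag varieties of Lemma \ref{lem-codim} and the $\F_j$ which occur in no support.

\begin{thm}\label{thm-general}
For every period domain $X$ over $k$,
$$\Aut(X)=\Bigl(\Mor\bigl(\Omega,\Aut(\F')\bigr)\rtimes\Aut(\Omega)\Bigr)\times\Aut_k(G^\flat,X^\flat).$$
If $\Omega=\prod_s(\Omega^{n_s}_{k_s})^{e_s}$ with distinct pairs $(n_s,k_s)$, then $\Aut(\Omega)=\prod_s\PGL_{n_s}(k_s)\wr\mathfrak S_{e_s}$.
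\end{thm}

\begin{lemma}\label{lem-block}
Let $J$ be a block and $\Gamma=G_J(k)$. The stabilizer $H_J$ of $Y_J$ in $\prod_{j\in J}\Gh_j(K)$ is $\Gamma$.
\end{lemma}

\begin{proof}
We may assume $G=G_J$. Note that $\Gamma=G_j(k_j)$ for every $j$. As in \eqref{eq-orbit}, $H_J$ preserves the $\Gamma$-orbit of each standard component $Z=\prod Z_j$ of $Y_J$, and of each vertex of a factor $Z_j$.

\smallskip
We first show that the image of $H_J$ in $\Gh_j(K)$ is $\Gamma$ for some $j\in J$. Suppose not. By Proposition \ref{prop-stabilizer} and Lemma \ref{lem-exceptional}(i), all $\F_j$ with $j\in J$ are exceptional, and all vertices of all $Z_j$ are transitive. We identify the root systems of the $G_j$ and add the weights of the factors. Write $\lambda\leqslant0$ if $\langle\omega_i,\lambda\rangle\leqslant0$ for all $i$. By Lemma \ref{lem-components}, a standard Schubert variety is not contained in $Y$ exactly when its total weight is $\leqslant0$.

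Write $\F=\F_J\times\F''$, $\mu'=\sum_{j\in J}\mu_j$ and $\mu''=\sum_{j\notin J}\mu_j$. Let $\nu$ be the total weight of $Z^0_J=\prod_{j\in J}Z^0_j$. Then $\mu'$ and $\nu$ have the form \eqref{eq-weights}. The Schubert divisor of an exceptional $\F_j$ has weight $\leqslant0$, by Lemma \ref{lem-codim}. So the product of these divisors is not contained in $Y_J$. By Lemma \ref{lem-exceptional}(ii), neither is $Z_J^0$.

Let $w$ be a Weyl group element with $w\mu''\leqslant0$, and let $Z''\subset\F''$ be the Schubert variety given by $w$ in every factor. Then $\F_J\times Z''\not\subset Y$. Every support is contained in $J$ or disjoint from $J$, so $Z_J^0\times Z''\not\subset Y$. We have shown that
$$w\mu''\leqslant0\quad\Longrightarrow\quad\nu+w\mu''\leqslant0.$$
We apply this as follows.
\begin{itemize}
\item[(C)] Write $\mu''=(y_1\geqslant\dots\geqslant y_n\geqslant0)$ and take $w\mu''=(-y_1,y_2,-y_3,\dots,-y_n)$. We get $c\leqslant y_1-y_2$.
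\item[(B)] With the same notation, take $w\mu''=(-y_n,\dots,-y_1)$. We get $c\leqslant y_n$.
\item[(G)] Write $\mu''=y_1(2\alpha_1+\alpha_2)+y_2(3\alpha_1+2\alpha_2)$ with $y_1,y_2\geqslant0$, and take $w\mu''=-y_1\alpha_1-y_2(3\alpha_1+\alpha_2)$. We get $c\leqslant y_2$.
\end{itemize}
In each case $\mu'-\mu''\leqslant0$. Since $w_0=-1$, this says that the base point of $\F_J$ is not in $Y_J$. But every standard component contains the base point, a contradiction.

\smallskip
It remains to show the following: if $g\in H_J$ has $g_j=1$, and if $j$ and $l$ lie in the support of a standard component $Z$, then $g_l=1$. Let $P_1$ be the stabilizer of $Z_j$ in $\Gamma$, which is a proper parabolic subgroup. Let $x$ be a vertex of $Z_l$. For $\gamma\in\Gamma$ we have $g\gamma Z=\gamma'Z$ with $\gamma'\in\Gamma$, and $\gamma'\in\gamma P_1$ because $g_j=1$. Hence $g_l$ preserves each subset $\gamma P_1x$ of $\Gamma x$.

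These subsets are proper. Otherwise the unipotent radical of $P_1$, which fixes $x$, would act trivially on $\Gamma x$. Lying in the same subsets is a $\Gamma$-invariant equivalence relation on $\Gamma x$, so by primitivity it is equality. Thus $g_l$ fixes $\Gamma x$ pointwise. By Lemmas \ref{lem-faithful} and \ref{lem-exceptional}, $g_l=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Let $H$ be the stabilizer of $X^\flat$ in $\Aut(\F^\flat)$. An element $\sigma$ of $H$ permutes the factors $\F_j$ and the blocks. By Lemma \ref{lem-block}, it normalizes $G^\flat(k)$. Suppose that $\sigma$ maps $J$ to $J'$. For $j\in J$, Lemma \ref{lem-descent} and restriction of scalars give a $k$-isomorphism $\tau_j:G_J\to G_{J'}$ which induces $\sigma$ on $\F_j$. On rational points, every $\tau_j$ is conjugation by $\sigma$. So the $\tau_j$ coincide, by Le4mma \ref{lem-faithful}(ii). Thus $\sigma$ comes from a $k$-automorphism of $G^\flat$, which is unique by the same lemma. Hence $H=\Aut_k(G^\flat,X^\flat)$, a finite group.

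An automorphism of $\F'\times\F^\flat$ which preserves $\F'\times X^\flat$ preserves the union of the supports. These automorphisms therefore form the group $\Aut(\F')\times H$. Every morphism $\Omega\to H$ is constant, so Proposition \ref{prop-extension}(ii) gives the first formula.

For the second, recall that a unit on a product of varieties is a product of units on the factors. If it depends on two of the factors, it takes every value in $K^\times$. So a unit $u$ for which $1-u$ is also a unit depends on at most one factor. Let $\varphi\in\Aut(\Omega)$, and let $z_1,\dots,z_n$ be rational coordinates on one factor. Each $\varphi^*(z_a/z_b)$ with $a\neq b$ then depends on exactly one factor. It is always the same one, because $z_a/z_b=(z_a/z_1)/(z_b/z_1)$. As $\varphi$ is an automorphism, it is a product of isomorphisms between factors. The dimension of $\Omega^n_{k'}$ and the rank of its group of units modulo constants determine $n$ and $k'$. We conclude by \cite[Theorem 1.1]{RTW}.
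\end{proof}

Finally, let $K_0$ be any extension of $k$ over which the conjugacy class of $\mu$ is defined, and let $K$ be its algebraic closure. The group $\Aut_{K_0}(X)$ embeds in $\Aut_K(X)$, and $\Aut_k(G,X)$ acts over $K_0$. So Theorem \ref{thm-period}(ii) holds over $K_0$. For the same reason, Theorem \ref{thm-half} holds over every extension of $k$.

\begin{thebibliography}{RTW}

\bibitem[BT]{BT} A.~Borel and J.~Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I}, Invent. Math. 12 (1971).

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, 1968.

\bibitem[DOR]{DOR} J.-F.~Dat, S.~Orlik and M.~Rapoport, \emph{Period domains over finite and $p$-adic fields}, Cambridge Tracts in Math. 183, 2010.

\bibitem[Dem]{Dem} M.~Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. 39 (1977).

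\bibitem[DJ]{DJ} J.~Dymara and T.~Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. 150 (2002).

\bibitem[FH]{FH} W.~Feit and G.~Higman, \emph{The nonexistence of certain generalized polygons}, J. Algebra 1 (1964).

\bibitem[IM]{IM} V.~Iskovskikh and Yu.~Manin, \emph{Three-dimensional quartics and counterexamples to the L\"uroth problem}, Mat. Sb. 86 (1971).

\bibitem[Kas]{Kas} M.~Kassabov, \emph{Subspace arrangements and property T}, Groups Geom. Dyn. 5 (2011).

\bibitem[KW]{KW} S.~Kurul and A.~Werner, \emph{On endomorphisms of arrangement complements}, arXiv:1708.06260.

\bibitem[Lan]{Lan} A.~Langer, \emph{Birational geometry of compactifications of Drinfeld half-spaces over a finite field}, arXiv:1711.05281.

\bibitem[Mul]{Mul} J.~Muller, \emph{Automorphisms of Coxeter varieties}, arXiv:2612.24286.

\bibitem[Or1]{Orl1} S.~Orlik, \emph{The cohomology of period domains for reductive groups over finite fields}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).

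\bibitem[Or2]{Orl2} S.~Orlik, \emph{The fundamental group of period domains over finite fields}, arXiv:0711.3728.

\bibitem[OR]{OR} S.~Orlik and M.~Rapoport, \emph{Deligne--Lusztig varieties and period domains over finite fields}, arXiv:0705.1646.

\bibitem[Rap]{Rap} M.~Rapoport, \emph{Period domains over finite and local fields}, Proc. Sympos. Pure Math. 62, Part 1, 1997.

\bibitem[RTW]{RTW} B.~R\'emy, A.~Thuillier and A.~Werner, \emph{Automorphisms of Drinfeld half-spaces over a finite field}, Compositio Math. 149 (2013).

\bibitem[SW]{SW} K.~Shaw and A.~Werner, \emph{On the birational geometry of matroids}, arXiv:2207.13639.

\bibitem[St1]{St1} R.~Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. 22 (1963).

\bibitem[St2]{St2} R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965).

\bibitem[Tit]{Tits} J.~Tits, \emph{Buildings of spherical type and finite BN-pairs}, Lecture Notes in Math. 386, 1974.

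\bibitem[VM]{VM} H.~Van Maldeghem, \emph{Generalized polygons}, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
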